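\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{conj}{Conjecture}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{G_{\Qp}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\pg}{(\phi,\Gamma)}
\newcommand{\drig}{\mathbb{D}^{\dagger}_{\mathrm{rig}}}
\newcommand{\defsp}{\mathfrak{X}^{\square}_{\bar\rho}}
\newcommand{\Xtri}{X^{\square}_{\mathrm{tri}}(\bar\rho)}
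\newcommand{\ud}{\underline{\delta}}
\newcommand{\ue}{\underline{\eta}}
\newcommand{\utd}{\underline{\widetilde{\delta}}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spf}{Spf}

\title{Non-regular trianguline representations via Krull's height theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\rho$ be an $n$-dimensional trianguline representation of the absolute Galois
group of $\Qp$. Fruttidoro proved that $\rho$, together with its parameters, lies on
the trianguline variety if $n\leq4$, if the parameters have at most five
non-regularities, or if they have none of type $\T^+$. We give one short proof of all
three statements. It also covers $n\leq6$, and all parameters with at most eleven
non-regularities of type $\T^+$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

In the $p$-adic Langlands programme, the local Galois-theoretic counterpart of an
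eigenvariety is the \emph{trianguline variety} of Hellmann \cite{Hel} and
Breuil--Hellmann--Schraen \cite{BHS17}. It is obtained by taking the trianguline
representations with regular parameters and passing to the Zariski closure. The
definition therefore does not say whether a trianguline representation with
non-regular parameters belongs to it. Fruttidoro \cite{Fru} answered this question in
several cases, and the purpose of this paper is to give a much shorter proof of
those results.

Fix a finite extension $L$ of $\Qp$, with ring of integers $\OO_L$ and residue field
$k_L$, and write $\G$ for the absolute Galois group of $\Qp$. Let $\T$ be the rigid
space over $L$ of continuous characters of $\Qp^\times$, let $x\in\T(L)$ be the
inclusion of $\Qp^\times$ in $L^\times$, and put $\chi=x|x|$. The \emph{non-regular}
characters are the elements of
\[
  \T^+=\{\chi x^a: a\in\Z_{\geq0}\}
  \qquad\text{and}\qquad
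  \T^-=\{x^{-a}: a\in\Z_{\geq0}\},
\]
and the other characters form $\T^{\mathrm{reg}}$. We record the non-regularities of
a tuple of characters $\ud=(\delta_1,\dots,\delta_n)$ in the sets
\begin{align*}
  E(\ud)&=\{(i,j): i<j,\ \delta_i/\delta_j\in\T^+\cup\T^-\},\\
  E^+(\ud)&=\{(i,j): i<j,\ \delta_i/\delta_j\in\T^+\}.
\end{align*}
The tuple is \emph{regular} if $E(\ud)$ is empty.

For the rest of the introduction, $\rho:\G\to GL_n(\OO_L)$ is a trianguline
representation with parameters $\ud\in\T^n(L)$, its reduction is
$\bar\rho:\G\to GL_n(k_L)$, and $\Xtri$ is the trianguline variety of $\bar\rho$. The
definitions are recalled in Section~\ref{sec:tri}. The following conjecture and two
theorems are those of \cite{Fru}.

\begin{conj}
The pair $(\rho,\ud)$ always belongs to $\Xtri(L)$.
\end{conj}

\begin{thmx}[Fruttidoro]\label{thmA}
If $E^+(\ud)=\emptyset$, then $(\rho,\ud)\in\Xtri(L)$.
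\end{thmx}

\begin{thmx}[Fruttidoro]\label{thmB}
We have $(\rho,\ud)\in\Xtri(L)$ in each of the following cases:
\begin{enumerate}
\item $n\leq4$;
\item $|E(\ud)|\leq5$.
\end{enumerate}
\end{thmx}

In \cite{Fru} the number of non-regularities in (2) is written
$|\{\delta_i/\delta_j\in\T\setminus\T^{\mathrm{reg}}: i<j\}|$. The proof in
\cite[\S7.2]{Fru} counts a quotient once for each pair $(i,j)$ at which it occurs,
and we read the hypothesis in the same way.

Both theorems are special cases of one statement. Call $\ud$ \emph{sparse} if
\[
  |E^+(\ud)\cap(J\times J)|\leq 2|J|-3
  \qquad\text{for all } J\subset\{1,\dots,n\}\text{ with }|J|\geq2 .
\]

\begin{thmx}\label{thmC}
If $\ud$ is sparse, then $(\rho,\ud)\in\Xtri(L)$. The tuple $\ud$ is sparse whenever
$n\leq6$ or $|E^+(\ud)|\leq11$.
\end{thmx}

The difficulty is that the second $\pg$-cohomology jumps at the characters in $\T^+$,
so an extension class need not deform when the parameters move. The proof of
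Theorem~\ref{thmB} in \cite[\S\S5--7]{Fru} removes this obstruction by inverting the
element $t$ of the Robba ring. It then recovers the original module by
Beauville--Laszlo gluing, over a space of lattices in the affine Grassmannian. The
local equations of that space come from almost de Rham representations and the
geometry of \cite{BHS19}, and its non-regular locus is bounded by estimating fibre
dimensions.

We keep the obstruction and treat it as a system of equations on the parameters.
Nakayama's lemma shows that the triangulated $\pg$-module of $\rho$ extends over a
subspace $X$ of $\T^n$ which is cut out near $\ud$ by at most $|E^+(\ud)|$ equations.
On the other hand $\T$ has dimension two, so keeping a quotient $\delta_i/\delta_j$
fixed imposes two conditions. If $\ud$ is sparse and not regular, Krull's height
theorem shows that $X$ is too large for all the non-regular quotients to stay fixed on
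it. Thus $(\rho,\ud)$ is a limit of trianguline points with fewer non-regularities,
and we conclude by induction. The only results on $\pg$-modules that we use are the
standard Theorems~\ref{thm:coh} and~\ref{thm:drig}, which \cite{Fru} already needs for
Theorem~\ref{thmA}. No result proved in \cite{Fru} is used.

Several of the ideas come from earlier work. The plan of deforming the $\pg$-module
and returning to Galois representations through \cite{KL} is that of
\cite[\S3]{Fru}. The comparison of a count of equations with the dimension of the
non-regular strata is also made in \cite[\S\S6--7]{Fru}, on the space of lattices.
Chenevier \cite{Che} built families by successive extensions over the regular locus
and, following Colmez \cite{Col}, studied non-regular parameters in rank two. Bounding
a number of equations by $\dim H^2$ goes back to Mazur \cite{Maz}. Such bounds are
combined with dimension estimates in \cite{BIP} for Galois deformation rings, and in
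\cite{Mik} for the stack of all $\pg$-modules. Lifting an extension class by means of
a perfect complex is a technique of Emerton and Gee \cite[Chapter~6]{EG}; see also
\cite[\S5.1]{Lin}. Finally, Qian \cite{Qia} uses a different dimension argument to
describe the points of the trianguline variety above a given representation, under
regularity hypotheses which include distinct Sen weights.

\medskip
\textbf{Structure of the paper:}
Sections~\ref{sec:prelim} and~\ref{sec:tri} fix notation and state the results that we
quote. Section~\ref{sec:strategy} gives a criterion for a point to lie on $\Xtri$. In
Section~\ref{sec:sparse} we construct the space $X$ and prove the three theorems.

\section{Preliminaries on \texorpdfstring{$\pg$}{(phi,Gamma)}-modules}
\label{sec:prelim}

Affinoid algebras and rigid spaces are over $L$, and $K$ always denotes a finite
extension of $L$. Points are classical points, and $k(y)$ is the residue field at $y$.
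For an affinoid algebra $A$ we write $A^+$ for the ring of power-bounded elements and
$A^{++}$ for its ideal of topologically nilpotent elements. If $z\in X=\Sp(A)$ has
maximal ideal $\m$, we put $\dim_zX=\dim A_\m$. This is the largest dimension of an
irreducible component of $X$ through $z$. It does not change when $X$ is replaced by
its underlying reduced space or by an affinoid neighbourhood of $z$
\cite[\S7.3.2]{BGR}.

\subsection{\texorpdfstring{$\pg$}{(phi,Gamma)}-modules}

Let $\Gamma=\Z_p^\times$ and let $\R_A$ be the Robba ring with coefficients in an
affinoid algebra $A$. We use $\pg$-modules over $\R_A$ in the sense of
\cite[\S2.2]{KPX}. The base change of such a module $M$ along $A\to B$ is written
$M_B$, and its fibre at $y\in\Sp(A)$ is written $M_y$.

The space $\T$ is a finite disjoint union of copies of the product of the open unit
disc with $\mathbb{G}_m^{\mathrm{an}}$, so it is smooth of pure dimension $2$. A
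character $\delta\in\T(A)$ defines a $\pg$-module $\R_A(\delta)=\R_Ae$, with
$\phi(e)=\delta(p)e$ and $\gamma(e)=\delta(\gamma)e$ for $\gamma\in\Gamma$. We put
$M(\delta)=M\otimes_{\R_A}\R_A(\delta)$.

\begin{dfn}
A $\pg$-module $D$ over $\R_A$ is \emph{triangulable with parameters}
$\ud\in\T^n(A)$ if it has a filtration $0=D_0\subset D_1\subset\dots\subset D_n=D$ by
sub-$\pg$-modules with $D_j/D_{j-1}\cong\R_A(\delta_j)$ for all $j$.
\end{dfn}

The graded pieces are free, so this property is preserved by any base change.

\subsection{The \texorpdfstring{$\pg$}{(phi,Gamma)}-cohomology}

We write $H^i(M)$ for the cohomology of the Herr complex of $M$ \cite[\S2.3]{KPX}. A
short exact sequence of $\pg$-modules gives a long exact sequence of these groups.

\begin{thm}\label{thm:coh}
Let $M$ be a $\pg$-module over $\R_A$.
\begin{enumerate}[(i)]
\item The group $H^1(M)$ classifies the extensions $0\to M\to M'\to\R_A\to0$ of
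$\pg$-modules, compatibly with base change.
\item There is a complex $P^\bullet=[P^0\to P^1\to P^2]$ of finite projective
$A$-modules with isomorphisms $H^i(P^\bullet\otimes_AB)\cong H^i(M_B)$, functorial in
the affinoid $A$-algebra $B$.
\item Let $\delta\in\T(K)$. Then $H^2(\R_K(\delta))$ has dimension $1$ over $K$ if
$\delta\in\T^+$, and is zero otherwise. The same holds for $H^0(\R_K(\delta))$ with
$\T^-$ in place of $\T^+$.
\end{enumerate}
\end{thm}

Part (i) is \cite[Lemme~2.2]{Che}, and part (ii) is
\cite[Theorems~4.4.3 and~4.4.5]{KPX}. Part (iii) is due to Colmez \cite{Col} and Liu
\cite{Liu}; see \cite[Proposition~6.2.8]{KPX}.

\section{Trianguline representations}
\label{sec:tri}

\subsection{Families of representations}

A \emph{family of representations} over $\Sp(A)$ is a finite projective $A$-module
with a continuous $A$-linear action of $\G$.

\begin{thm}\label{thm:drig}
Let $A$ be an affinoid algebra.
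\begin{enumerate}[(i)]
\item There is a fully faithful functor $\drig$, compatible with base change, from
families of representations over $\Sp(A)$ to $\pg$-modules over $\R_A$.
\item Let $M$ be a $\pg$-module over $\R_A$ whose fibre at $z\in\Sp(A)$ is \'etale,
that is, comes from a representation over $k(z)$. Then there are an affinoid
neighbourhood $\Sp(B)$ of $z$ and a family of representations $\mathcal V$ over
$\Sp(B)$ with $\drig(\mathcal V)\cong M_B$.
\end{enumerate}
\end{thm}

Part (i) is due to Berger--Colmez \cite{BC} and Kedlaya--Liu \cite{KL}; see
\cite[Theorem~2.2.17]{KPX}. Part (ii) is \cite[Theorem~0.2]{KL}.

\subsection{The trianguline variety}

From now on we fix a continuous representation $\bar\rho:\G\to GL_n(k_L)$. Let
$R^\square_{\bar\rho}$ be its universal framed deformation ring over $\OO_L$, and let
$\defsp$ be the rigid generic fibre of $\Spf R^\square_{\bar\rho}$.

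For a reduced affinoid algebra $B$, a morphism $\Sp(B)\to\defsp$ is a continuous
$\OO_L$-algebra map $R^\square_{\bar\rho}\to B^+$. This amounts to a \emph{lift} of
$\bar\rho$ to $B$, by which we mean a continuous homomorphism $\G\to GL_n(B^+)$
congruent to $\bar\rho$ modulo $B^{++}$. Indeed, a lift has finite image modulo $p^r$,
and each matrix entry is then the sum of a scalar and a nilpotent element. The entries
therefore generate a finite local $\OO_L$-algebra with residue field $k_L$, and the
universal property gives compatible maps $R^\square_{\bar\rho}\to B^+/p^r$ for all $r$.

\begin{dfn}\label{dfn:Xtri}
A continuous representation $\rho:\G\to GL_n(K)$ is \emph{trianguline with parameters}
$\ud\in\T^n(K)$ if $\drig(\rho)$ is triangulable with these parameters. If $\rho$ is
also a lift of $\bar\rho$, we call $(\rho,\ud)\in(\defsp\times\T^n)(K)$ a
\emph{trianguline $K$-point}. The \emph{trianguline variety} $\Xtri$ is the Zariski
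closure in $\defsp\times\T^n$ of the trianguline $K$-points with regular parameters,
where $K$ runs over the finite extensions of $L$.
\end{dfn}

\section{Strategy}
\label{sec:strategy}

We first check that a deformation of $\drig(\rho)$ locally comes from a morphism to
$\defsp$.

\begin{prop}\label{prop:lift}
Let $X=\Sp(A)$ be a reduced affinoid space over $K$ and let $z\in X(K)$. Let $\D$ be a
$\pg$-module over $\R_A$ with $\D_z\cong\drig(\rho)$, where $\rho$ is a lift of
$\bar\rho$ to $K$. Then there are an affinoid neighbourhood $V=\Sp(B)$ of $z$ and a
lift $\widetilde\rho$ of $\bar\rho$ to $B$ such that $\widetilde\rho_z=\rho$ and
$\drig(\widetilde\rho)\cong\D_B$.
\end{prop}

\begin{proof}
Take $V=\Sp(B)$ and $\mathcal V$ as in Theorem~\ref{thm:drig}(ii), and shrink $V$ so
that $\mathcal V$ is free. A basis gives $\widetilde\rho:\G\to GL_n(B)$. By
Theorem~\ref{thm:drig}(i) the fibre $\widetilde\rho_z$ is isomorphic to $\rho$, so
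after conjugating by an element of $GL_n(K)$ we have $\widetilde\rho_z=\rho$.

The entries of the matrices $\widetilde\rho(g)-\rho(g)$, for $g\in\G$, form a compact
set $C\subset B$ of functions vanishing at $z$. Since $pB^+$ is open, there are
$b_1,\dots,b_r\in C$ such that the cosets $b_k+pB^+$ cover $C$. Replace $V$ by the
affinoid neighbourhood of $z$ on which $|b_k|\leq|p|$ for all $k$. Then
$\widetilde\rho(g)\in\rho(g)+pM_n(B^+)$ for every $g\in\G$. Hence $\widetilde\rho$
takes values in $GL_n(B^+)$ and is a lift of $\bar\rho$.
\end{proof}

The next statement is a form of the criterion of \cite[\S3]{Fru} that is suited to an
induction, in that the family need not contain any regular point.

\begin{thm}\label{thm:strategy}
Let $(\rho,\ud)$ be a trianguline $K$-point. Let $X=\Sp(A)$ be an affinoid space over
$K$, let $z\in X(K)$, let $Z\subset X$ be Zariski closed, and let $\D$ be a
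triangulable $\pg$-module over $\R_A$ with parameters $\utd\in\T^n(A)$. Suppose that
\begin{enumerate}
\item $\D_z\cong\drig(\rho)$ and $\utd_z=\ud$;
\item $\dim Z<\dim_zX$;
\item for each $y\in X\setminus Z$, every trianguline $k(y)$-point with parameters
$\utd_y$ lies on $\Xtri$.
\end{enumerate}
Then $(\rho,\ud)\in\Xtri(K)$.
\end{thm}

\begin{proof}
We may assume that $X$ is reduced. Proposition~\ref{prop:lift} gives an affinoid
neighbourhood $V$ of $z$ and a morphism
\[
  \psi=(\widetilde\rho,\utd):V\longrightarrow\defsp\times\T^n
\]
with $\psi(z)=(\rho,\ud)$. For $y\in V$ we have $\drig(\widetilde\rho_y)\cong\D_y$, so
$\psi(y)$ is a trianguline $k(y)$-point. By (3), the space $V$ is the union of the two
Zariski closed subsets $V\cap Z$ and $\psi^{-1}(\Xtri)$. Let $Y$ be an irreducible
component of $V$ through $z$ of dimension $\dim_zX$. By (2) it is not contained in the
first subset. It is therefore contained in the second, and so is $z$.
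\end{proof}

\section{Trianguline representations with sparse parameters}
\label{sec:sparse}

\subsection{Constructing extensions}

An extension class can be spread out at the cost of one equation for each dimension of
$H^2$.

\begin{lem}\label{lem:ext}
Let $A$ be an affinoid $K$-algebra and let $z\in\Sp(A)(K)$ have maximal ideal $\m$.
Let $M$ be a $\pg$-module over $\R_A$, let $\xi\in H^1(M_z)$, and put
$h=\dim_KH^2(M_z)$. Then there are $f_1,\dots,f_h\in\m$ such that $\xi$ lies in the
image of
\[
  H^1(M_{A/(f_1,\dots,f_h)})\longrightarrow H^1(M_z).
\]
\end{lem}

\begin{proof}
Let $P^\bullet$ be as in Theorem~\ref{thm:coh}(ii), with differential $d$. Choose
$e_1,\dots,e_h\in P^2$ which map to a basis of $P^2/(dP^1+\m P^2)=H^2(M_z)$. The finite
$A$-module $Q=P^2/(dP^1+\sum_kAe_k)$ satisfies $Q=\m Q$. By Nakayama's lemma it is
killed by some $s\in1+\m$, that is,
\[
  sP^2\subset dP^1+\sum_kAe_k .
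\]
Choose $u\in P^1$ whose reduction modulo $\m$ is a cocycle representing $\xi$. Then
$du\in\m P^2$, and so
\[
  d(su)\in\m\cdot sP^2\subset d(\m P^1)+\sum_k\m e_k .
\]
We can thus write $d(su-v)=\sum_kf_ke_k$ with $v\in\m P^1$ and $f_k\in\m$. The element
$su-v$ is a cocycle modulo $(f_1,\dots,f_h)$, and it is congruent to $u$ modulo $\m$.
Its class lifts $\xi$.
\end{proof}

\begin{prop}\label{prop:family}
Let $D$ be a triangulable $\pg$-module over $\R_K$ with parameters $\ud$. Let
$\U=\Sp(A)$ be an affinoid neighbourhood of $\ud$ in $\T^n_K$, and let
$\utd\in\T^n(A)$ be the tautological tuple of characters. Then there exist
\begin{itemize}
\item an ideal $I\subset A$ generated by at most $|E^+(\ud)|$ functions, all vanishing
at $\ud$;
\item a triangulable $\pg$-module $\D$ over $\R_{A/I}$ with parameters $\utd$, whose
fibre at $\ud$ is isomorphic to $D$.
\end{itemize}
In particular, the space $X=\Sp(A/I)$ satisfies $\dim_{\ud}X\geq2n-|E^+(\ud)|$.
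\end{prop}

\begin{proof}
Let $\m\subset A$ be the maximal ideal of $\ud$, let $D_1\subset\dots\subset D_n=D$ be
the filtration, and let $m_j$ be the number of indices $i$ with $(i,j)\in E^+(\ud)$.
We construct ideals $I_1\subset\dots\subset I_n\subset\m$ and triangulable modules
$\D_j$ over $\R_{A/I_j}$, with parameters
$(\widetilde\delta_1,\dots,\widetilde\delta_j)$ and with fibre $D_j$ at $\ud$. We start
from $I_1=0$ and $\D_1=\R_A(\widetilde\delta_1)$.

Suppose that $I_{j-1}$ and $\D_{j-1}$ are given, and put
$M=\D_{j-1}(\widetilde\delta_j^{-1})$. Its fibre $M_{\ud}=D_{j-1}(\delta_j^{-1})$ is a
successive extension of the modules $\R_K(\delta_i/\delta_j)$ with $i<j$. The long
exact sequence and Theorem~\ref{thm:coh}(iii) give
\[
  \dim_KH^2(M_{\ud})\leq\sum_{i<j}\dim_KH^2(\R_K(\delta_i/\delta_j))=m_j .
\]
The module $D_j(\delta_j^{-1})$ is an extension of $\R_K$ by $M_{\ud}$, so it defines a
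class in $H^1(M_{\ud})$. By Lemma~\ref{lem:ext}, applied over $A/I_{j-1}$, this class
lifts to $H^1(M_{A/I_j})$ for an ideal $I_j$ generated by $I_{j-1}$ and at most $m_j$
further elements of $\m$. The lifted class defines an extension of $\R_{A/I_j}$ by
$M_{A/I_j}$, and we let $\D_j$ be its twist by $\widetilde\delta_j$. By
Theorem~\ref{thm:coh}(i), its fibre at $\ud$ is $D_j$.

Since $\sum_jm_j=|E^+(\ud)|$, we can take $I=I_n$ and $\D=\D_n$. The last assertion
follows from Krull's height theorem, because $\dim A_\m=2n$.
\end{proof}

\subsection{Proof of Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}}

\begin{thm}\label{thm:main}
For every finite extension $K$ of $L$, every trianguline $K$-point $(\rho,\ud)$ with
$\ud$ sparse lies on $\Xtri$.
\end{thm}

\begin{proof}
We argue by induction on $|E(\ud)|$, for all $K$ at once. If $E(\ud)$ is empty, the
point lies on $\Xtri$ by definition. Assume that $E(\ud)\neq\emptyset$, and put
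$\Sigma=\T^+\cup\T^-$.

First we choose an affinoid neighbourhood $\U$ of $\ud$ in $\T_K^n$ such that, for all
$\ue\in\U$ and all $i<j$,
\begin{equation}\label{eq:nbhd}
  \eta_i/\eta_j\in\Sigma\quad\Longrightarrow\quad\eta_i/\eta_j=\delta_i/\delta_j .
\end{equation}
To do so, start with any affinoid neighbourhood. On it the functions
$|(\eta_i/\eta_j)(p)|^{\pm1}$ are bounded. Since $x^a$ and $\chi x^a$ send $p$ to
$p^a$, only finitely many $\sigma\in\Sigma$ occur as values of $\eta_i/\eta_j$. Now
shrink the neighbourhood so that it avoids the finitely many Zariski closed sets
$\{\eta_i/\eta_j=\sigma\}$ with $\sigma\neq\delta_i/\delta_j$.

Apply Proposition~\ref{prop:family} to $\drig(\rho)$ to obtain $X\subset\U$ and $\D$.
Put
\[
  \mathcal Z=\{\ue\in\T^n_K:\eta_i/\eta_j=\delta_i/\delta_j
  \text{ for all }(i,j)\in E(\ud)\},\qquad Z=X\cap\mathcal Z .
\]
We check the conditions of Theorem~\ref{thm:strategy} at the point $z=\ud$.
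Condition (1) holds by construction.

For (2), let $J_1,\dots,J_c$ be the connected components of the graph with vertices
$1,\dots,n$ and edges $E(\ud)$. The equations of $\mathcal Z$ say that
$i\mapsto\eta_i/\delta_i$ is constant on each $J_k$. Hence $\mathcal Z\cong\T_K^c$ and
$\dim Z\leq2c$. Every pair in $E^+(\ud)$ lies within one component, and at least one
component has two or more vertices. As $\ud$ is sparse, we get
\[
  |E^+(\ud)|\leq\sum_{|J_k|\geq2}(2|J_k|-3)<\sum_{k=1}^c(2|J_k|-2)=2n-2c .
\]
Therefore $\dim_{\ud}X\geq2n-|E^+(\ud)|>2c\geq\dim Z$.

For (3), let $\ue\in X\setminus Z$. By \eqref{eq:nbhd} we have
$E^+(\ue)\subset E^+(\ud)$, so $\ue$ is sparse. We also have $E(\ue)\subset E(\ud)$.
This inclusion is strict, since otherwise \eqref{eq:nbhd} would give
$\ue\in\mathcal Z$. Condition (3) is now the induction hypothesis.
\end{proof}

\begin{lem}\label{lem:sparse}
If $n\leq6$ or $|E^+(\ud)|\leq11$, then $\ud$ is sparse.
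\end{lem}

\begin{proof}
The characters $\chi$ and $x$ are multiplicatively independent, as one sees by
evaluating at $p$ and at $1+p$. Consider the graph on $\{1,\dots,n\}$ with edges
$E^+(\ud)$, and choose a base vertex in each connected component. If $i$ lies in the
component with base vertex $i_0$, then $\delta_i/\delta_{i_0}=\chi^{b_i}x^{a_i}$ for
unique integers $a_i$ and $b_i$. Along an edge $(i,j)$ we have $b_i-b_j=1$, so the
parity of $b_i$ makes the graph bipartite.

A set of $v$ vertices therefore spans at most $v^2/4$ edges, and $v^2/4\leq2v-3$ for
$2\leq v\leq6$. Sets of $v\geq7$ vertices do not exist if $n\leq6$, and they span at
most $11\leq2v-3$ edges if $|E^+(\ud)|\leq11$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}]
Theorem~\ref{thmC} is Theorem~\ref{thm:main} for $K=L$, together with
Lemma~\ref{lem:sparse}. Since $E^+(\ud)\subset E(\ud)$, each hypothesis of
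Theorems~\ref{thmA} and~\ref{thmB} implies that $n\leq6$ or $|E^+(\ud)|\leq11$.
\end{proof}

\begin{rem}
Theorem~\ref{thmC} remains true for the stricter variants of
Definition~\ref{dfn:Xtri}, in which regularity is required for all $i\neq j$, or the
filtration is required to exist over the residue field of the point. (For the
independence of $\Xtri$ from the regularity condition, see also \cite{CMQ}.) Indeed,
the proof of Theorem~\ref{thm:main} is unchanged if $\Sigma$, and with it the
definition of $E(\ud)$, is enlarged to $\{\chi^bx^a: a\in\Z,\ b\in\{0,\pm1\}\}$. The
induction then ends at $K$-points with $\delta_i/\delta_j\notin\Sigma$ for all
$i\neq j$. At such a point $H^0(\drig(\rho)(\delta_1^{-1}))$ is a line by
Theorem~\ref{thm:coh}(iii), and this line generates the first step of the filtration.
Since $H^0$ commutes with extension of the coefficient field, the first step descends
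to the residue field. Passing to the quotient and repeating, so does the whole
filtration.
\end{rem}

\begin{rem}
The constants in Lemma~\ref{lem:sparse} are optimal: the tuple
$(\chi,\chi,\chi,1,1,1,1)$ has $n=7$ and $|E^+|=12$, and it is not sparse. We make no
claim about the Conjecture for parameters that are not sparse.
\end{rem}

\end{document}
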